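\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Optimal bounds on the masses of pentaquarks\\ with hidden beauty or strangeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The masses of hidden beauty pentaquarks are bounded in terms of the measured masses of the hidden charm states, without
choosing a form of the potential. We treat the pentaquarks as baryon--meson states with a flavor independent interaction and
prove an inequality between the charm and beauty Hamiltonians. It allows coupled channels, tensor forces, a long range tail
and arbitrary short distance dynamics, and it is attained by an explicit potential. The partner of $P_c(4312)$ is bound by at
least 30 MeV if the range is 1 fm, 22 MeV if a strong attractive tail is added, and 16 MeV if the range is 2 fm.
Its mass is then below 11063, 11071 and 11077 MeV. In one channel we also obtain the optimal opposite bound, which gives a mass
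above 11012 MeV for potentials no deeper than 200 MeV. Applied to strangeness, the first inequality excludes a bound
$\Sigma K$ partner if the range is below 1.3 fm.
\end{abstract}

\section{Introduction}

The pentaquark signal found by LHCb in the $J/\psi\,p$ system \cite{lhcb1} is now known to contain three narrow states,
$P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ \cite{lhcb2}. The first lies about 9 MeV below the $\Sigma_c\bar D$ threshold,
and the other two about 22 and 5 MeV below $\Sigma_c\bar D^*$. We ask what these masses imply for the states $P_b$ in which
$c\bar c$ is replaced by $b\bar b$.

Kopeliovich and Potashnikova \cite{kp} proposed the estimate
$$M(P_b)=M(P_c)+M(\Upsilon)-M(J/\psi), \eqno(1)$$
which gives 10.7--10.8 GeV, and a similar estimate for hidden strangeness.
Molecular models \cite{xo,kr,wmz,zklh,ccmwz,wcwh} and the Born--Oppenheimer approach \cite{bmv} place the $P_b$ states
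near 11.1 GeV. Each of these calculations uses a particular potential or regulator. Baru et al.\ \cite{baru} showed that
this dependence cannot be removed in a renormalizable effective theory, because the binding energy in the beauty sector is
then set by the cutoff. They remarked that a relation between the sectors would exist if the true potential, with its physical
range, were known.

Much less is known without choosing a potential. A larger reduced mass increases the binding energy $\epsilon$,
so that $\epsilon_b\ge\epsilon_c=8.8$ MeV for $P_c(4312)$. The methods of Bertlmann and Martin \cite{bm}, used for other
heavy hadrons in \cite{bagan}, improve this to 12.8 MeV for a single central potential with no bound $P$ wave (see section 3).
Both bounds vanish with $\epsilon_c$, and the error on the $P_c(4312)$ mass allows $\epsilon_c$ to be as small as 2 MeV.

Here we show that the potential need not be known: a bound on its attraction at large distances is enough. We find the
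smallest $\epsilon_b$ compatible with such a bound and with a given $\epsilon_c$. It stays finite as $\epsilon_c\to0$.
In one channel we also find the largest $\epsilon_b$ compatible with a given depth. To our knowledge both results are new.
The tools are classical, namely the min--max principle, the ground state substitution and the Riccati equation.
The use of a finite range to eliminate the unknown interior goes back to Wigner's causality bound \cite{wigner}.

The results are theorems about a class of Schr\"odinger Hamiltonians. That this class describes the pentaquarks is a
physical assumption, and we do not derive it from QCD.

\section{Masses of pentaquarks from the range of the interaction}

Fix the isospin and $J^P$, and let $u(r)$ be the column of reduced radial wave functions in the channels
$\Sigma_c^{(*)}\bar D^{(*)}$ or $\Sigma_b^{(*)}B^{(*)}$. For $Q=c,b$ the Hamiltonian is
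$$H_Q=-\frac1{2\mu_Q}\frac{d^2}{dr^2}+U_Q,\qquad U_Q=\frac{\ell(\ell+1)}{2\mu_Qr^2}+\Delta_Q+V. \eqno(2)$$
Here $\ell$ and $\Delta_Q$ are the diagonal matrices of orbital momenta and of thresholds, the latter counted from the lowest one.
The interaction $V$ is Hermitian, and such that $H_Q$ is bounded below and has no continuum at negative energy.
The isospin averaged masses \cite{pdg} give the lowest thresholds 4320.7 and 11092.7 MeV, and
$$\Delta_c=(0,\;64.6,\;141.4,\;206.0)\ {\rm MeV},\qquad \Delta_b=(0,\;19.4,\;45.2,\;64.6)\ {\rm MeV}.$$
The reduced masses are computed from the spin averaged hadron masses:
$$\mu_c=1102\ {\rm MeV},\qquad \mu_b=2779\ {\rm MeV},\qquad \lambda\equiv\mu_b/\mu_c=2.522 .$$
Their variation between channels (at most 4\%) is of higher order in $1/m_Q$ and is neglected. So are the decay channels,
such as quarkonium plus nucleon and $\Lambda_c\bar D^{(*)}$. We make two assumptions.

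\medskip
\noindent(A) $U_b\le U_c$ as operators. This holds when $V$ does not depend on the heavy flavor, since $\mu_b>\mu_c$ and
$\Delta_b\le\Delta_c$.

\medskip
\noindent(B) For $r>R$ the operator $U_c$ is a local matrix whose eigenvalues are not below $-w(r)$, where $w\ge0$ is bounded,
integrable and non-increasing. For $r<R$ the interaction is arbitrary and may be nonlocal, provided it does not connect this
region with $r>R$.

\medskip
Given two energies $\epsilon>\epsilon_c>0$, let $\chi_c$ and $\chi_b$ be the decaying solutions on $r\ge R$ of
$$\chi_c''=2\mu_c(\epsilon_c-w)\chi_c,\qquad \chi_b''=2\mu_b(\epsilon-w)\chi_b,\qquad \chi_c(R)=\chi_b(R)=1, \eqno(3)$$
and put
$$y_Q=-\chi_Q'(R),\qquad k^2=\frac{2\mu_b(\epsilon-\epsilon_c)}{\lambda-1},$$
$$D(\epsilon)=(\lambda-1)\,k\cot kR+\lambda y_c-y_b. \eqno(4)$$

\medskip
\noindent{\bf Theorem 1.} {\it Assume (A) and (B). Suppose that $\chi_c$ and $\chi_b$ have no zeros, $kR<\pi$,
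$y_b\ge y_c$ and $D(\epsilon)\ge0$. Let $f=1$ for $r\le R$ and $f=\chi_b/\chi_c$ for $r>R$. Then for every $u$
$$\langle fu|H_b+\epsilon|fu\rangle\le\langle u|H_c+\epsilon_c|u\rangle. \eqno(5)$$
Hence, if $H_c$ has $n$ levels at or below $-\epsilon_c$, then $H_b$ has at least $n$ levels at or below $-\epsilon$,
with the same quantum numbers. If $D(\epsilon)=0$, the value $\epsilon$ cannot be improved.}

\medskip
Without a tail ($w=0$) we have $y_c=\sqrt{2\mu_c\epsilon_c}$ and $y_b=\sqrt{2\mu_b\epsilon}$. The function $D$ then
decreases from a positive value at $k=0$ to $-\infty$ at $kR=\pi$, and the optimal bound is the unique root of
$$(\lambda-1)\,k\cot kR=\sqrt{2\mu_b\epsilon}-\lambda\sqrt{2\mu_c\epsilon_c}. \eqno(6)$$
In the limit $\epsilon_c\to0$ this equation becomes $\tan kR=\sqrt{\lambda-1}$. Therefore any bound charm state,
however shallow, implies
$$\epsilon_b\ \ge\ \frac{\lambda-1}{2\mu_bR^2}\left(\arctan\sqrt{\lambda-1}\right)^2
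\simeq 8.4\ {\rm MeV}\,\left(\frac{1\ {\rm fm}}{R}\right)^2. \eqno(7)$$

\medskip
\noindent{\bf Proof.} Define the quadratic forms
$$q_c[u]=\int|u'|^2dr+2\mu_c\langle u|U_c+\epsilon_c|u\rangle,\qquad
q[v]=\int|v'|^2dr+2\mu_b\langle v|U_c+\epsilon|v\rangle .$$
The first equals $2\mu_c\langle u|H_c+\epsilon_c|u\rangle$. By (A), the second is not smaller than
$2\mu_b\langle v|H_b+\epsilon|v\rangle$. It therefore suffices to show that $q[fu]\le\lambda q_c[u]$.
By (B), each form is a sum of an inner part ($r<R$) and an outer part ($r>R$). We use the ground state substitution:
for any positive function $\chi$, integration by parts gives
$$\int_{r_1}^{r_2}\!\Big(|u'|^2+\frac{\chi''}{\chi}|u|^2\Big)dr=
\Big[\frac{\chi'}{\chi}|u|^2\Big]_{r_1}^{r_2}+\int_{r_1}^{r_2}\!\chi^2\,|(u/\chi)'|^2dr. \eqno(8)$$

In the inner region $f=1$, and the unknown interaction cancels in the difference of the two forms:
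$$q^{\rm in}[u]-\lambda q_c^{\rm in}[u]=-(\lambda-1)\int_0^R\big(|u'|^2-k^2|u|^2\big)dr
\le-(\lambda-1)\,k\cot kR\;|u(R)|^2. \eqno(9)$$
The last step is (8) with $\chi=\sin kr$. There is no boundary term at the origin, because $u(0)=0$ and finite kinetic energy
imply $|u|^2=o(r)$.

In the outer region we first show that $f\le1$. By (3), the Wronskian $W=\chi_b\chi_c'-\chi_c\chi_b'$ obeys
$$W'=-2\mu_c\,\chi_b\chi_c\,\big[\lambda\epsilon-\epsilon_c-(\lambda-1)w\big],\qquad W(R)=y_b-y_c\ge0,\qquad W(\infty)=0 .$$
The bracket is non-decreasing in $r$ and positive at infinity. Thus $W$ either decreases throughout, or first increases and then
decreases. In both cases $W\ge0$, so that $f'=-W/\chi_c^2\le0$ and $0<f\le1$.

Now set $t=u/\chi_c=fu/\chi_b$ and $S=U_c+w$, which is a non-negative matrix by (B). Applying (8) with $\chi_c$ and with $\chi_b$,
we obtain
$$q_c^{\rm out}[u]=y_c|u(R)|^2+\int_R^\infty\chi_c^2\,\big(|t'|^2+2\mu_c\,t^\dagger St\big)dr,$$
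$$q^{\rm out}[fu]=y_b|u(R)|^2+\int_R^\infty\chi_b^2\,\big(|t'|^2+2\mu_b\,t^\dagger St\big)dr.$$
Since $\chi_b\le\chi_c$ and $\lambda>1$, the second integrand is at most $\lambda$ times the first. Hence
$$q^{\rm out}[fu]-\lambda q_c^{\rm out}[u]\le(y_b-\lambda y_c)\,|u(R)|^2. \eqno(10)$$
Adding (9) and (10) gives $q[fu]-\lambda q_c[u]\le-D(\epsilon)|u(R)|^2\le0$, which proves (5).

The $n$ charm eigenfunctions span a space on which $H_c+\epsilon_c\le0$. Multiplication by $f>0$ maps it to an
$n$-dimensional space on which $H_b+\epsilon\le0$. The statement about the levels follows from the min--max principle.

Finally, let $D(\epsilon)=0$ and consider, in the $S$ wave, the flavor independent potential
$$V=-\Big(\epsilon_c+\frac{k^2}{2\mu_c}\Big)\Theta(R-r)-\frac{k\cot kR+y_c}{2\mu_c}\,\delta(r-R)-w(r)\,\Theta(r-R), \eqno(11)$$
where $\Theta$ is the step function. The shell is a limit of thin layers just inside $R$. By the definition of $k$ we have
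$\epsilon_c+k^2/2\mu_c=\epsilon+k^2/2\mu_b$, so $\sin kr$ solves the inner equation for both flavors.
For charm, the shell joins it to $\chi_c$. For beauty, the jump of the logarithmic derivative is $\lambda$ times larger, and
$\lambda(k\cot kR+y_c)=k\cot kR+y_b$ because $D=0$. The shell therefore joins it to $\chi_b$.
Both solutions have no nodes, so they are the ground states, with energies exactly $-\epsilon_c$ and $-\epsilon$. $\square$

\medskip
We evaluate the bound in three cases:
\begin{center}
\begin{tabular}{ll}
I. & $R=1$ fm, $w=0$;\\
II. & $R=1$ fm, $w=w_0\,e^{-(r-R)/d}$ with $w_0=30$ MeV and $d=0.7\ {\rm fm}\simeq1/2m_\pi$;\\
III. & $R=2$ fm, $w=0$.
\end{tabular}
\end{center}
These choices are illustrative, and any other envelope can be inserted in (3). Note that the centrifugal barrier and the
threshold gaps in $U_c$ help to satisfy (B).

In case II the solutions of (3) are proportional to the Bessel functions $J_\nu(2pd\,e^{-(r-R)/2d})$. Here $p^2=2\mu w_0$,
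$\nu=2\kappa d$, and $\kappa$ is the binding momentum, $\sqrt{2\mu_c\epsilon_c}$ or $\sqrt{2\mu_b\epsilon}$. Thus
$$y=\kappa-p\,\frac{J_{\nu+1}(2pd)}{J_\nu(2pd)}
=\kappa-\cfrac{p^2d}{\nu+1-\cfrac{p^2d^2}{\nu+2-\cfrac{p^2d^2}{\nu+3-\dots}}}\,. \eqno(12)$$
The solutions have no zeros. For charm $2pd=1.82$ is below the first zero of $J_0$. For beauty $2pd=2.90$ is below the first
zero of $J_1$, and $\nu>1$ in all our examples.

All entries of the table can be checked by hand, using $1/2\mu_c=17.667$ and $1/2\mu_b=7.006$ MeV\,fm$^2$.
For example, take $\epsilon_c=8.8$ MeV. The values of $(k,y_c,y_b,D)$ in fm$^{-1}$ are
\begin{center}
\begin{tabular}{lll}
I, & $\epsilon=30.5$ MeV: & $(1.427,\ 0.706,\ 2.087,\ 0.008)$;\\
II, & $\epsilon=22.5$ MeV: & $(1.134,\ 0.001,\ 0.792,\ 0.018)$;\\
III, & $\epsilon=16.5$ MeV: & $(0.850,\ 0.706,\ 1.535,\ 0.078)$.
\end{tabular}
\end{center}

\begin{center}
{\small
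\begin{tabular}{|l|c|l|c|c|c||c|}
\hline
input & $\epsilon_c$ & threshold & I & II & III & depth\\
\hline
$P_c(4312)$ & 8.8 & $\Sigma_bB$ & 30 & 22 & 16 & 80\\
 & & 11092.7 & 11063 & 11071 & 11077 & 11012\\ \hline
$P_c(4312)$, & 2.0 & $\Sigma_bB$ & 17 & 7 & 7 & 67\\
mass $+6.8$ & & 11092.7 & 11076 & 11086 & 11086 & 11025\\ \hline
$P_c(4440)$ & 21.8 & $\Sigma_bB^*$ & 49 & 44 & 32 & 95\\
 & & 11137.9 & 11089 & 11094 & 11106 & 11042\\ \hline
$P_c(4457)$ & 4.8 & $\Sigma_bB^*$ & 23 & 14 & 11 & 73\\
 & & 11137.9 & 11115 & 11124 & 11127 & 11064\\ \hline
$P_c(4457)$ & 69.4 & $\Sigma_b^*B^*$ & 108 & 105 & 83 & 133\\
as $5/2^-$ & & 11157.3 & 11050 & 11053 & 11075 & 11024\\ \hline
\end{tabular}}
\end{center}
{\bf Table.} Binding energies (upper lines) and masses (lower lines) of the hidden beauty partners, in MeV, rounded in the safe
direction. Columns I--III give the minimal binding and the maximal mass from Theorem 1. The last column gives the maximal binding
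and the minimal mass from Theorem 2 of section 4, for one channel and a depth of 200 MeV. In the second row the $P_c(4312)$ mass
is raised by its systematic error \cite{lhcb2}.

\medskip
For $P_c(4312)$, columns I--III hold with all $\Sigma_c^{(*)}\bar D^{(*)}$ channels coupled.
The heavier states lie above some of these thresholds. For them we make the usual approximation of dropping the open channels,
and we apply the theorem to the remaining block of (2), with energies counted from its lowest threshold. Assumption (A)
holds for this block too. The rows for the $\Sigma_c\bar D^*$ states do not depend on which of the two has spin $1/2$.

The theorem can also be read from strangeness to charm, with the replacement $(c,b)\to(s,c)$. The spin averaged $\Sigma^{(*)}K^{(*)}$
reduced mass is 496 MeV, so that $\lambda=2.22$. The strange threshold gaps exceed the charm ones, so (A) holds for a common $V$.
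If $V$ vanishes beyond $R$ and binds the strange system at all, then (7) requires
$$\epsilon_c\ge15.0\ {\rm MeV}\,(1\ {\rm fm}/R)^2. \eqno(13)$$
If $P_c(4312)$ is the ground state, it therefore has no bound $\Sigma K$ partner for $R<1.3$ fm. Likewise, if $P_c(4457)$ is the
lowest $\Sigma_c\bar D^*$ level of its spin, it has no bound $\Sigma K^*$ partner for $R<1.7$ fm.
Flavor independence and nonrelativistic motion are poor approximations for the strange quark. The proper conclusion is that such
bound states, if found, would need a longer range or dynamics beyond these approximations.

\section{Comparison with molecular models and earlier inequalities}

The standard potential independent argument uses the charm wave function as a trial function for beauty. It gives
$\epsilon_b\ge\epsilon_c+(1-1/\lambda)\langle T\rangle_c$, where $T$ is the kinetic energy. For the ground state of a local
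central potential, $\langle T\rangle\ge\frac34(E_P-E_S)$, where $E_S$ and $E_P$ are the lowest $S$ and $P$ wave
energies \cite{bm}. If the $P$ wave is unbound, then $\epsilon_b\ge1.45\,\epsilon_c$. This is the value 12.8 MeV quoted above,
and it drops to 2.9 MeV for $\epsilon_c=2$ MeV. With the range as input instead, case I gives 30 and 17 MeV.
The gain comes from the factor $f$, which lets the long tail of a shallow state contract when the mass increases.

Chen et al.\ \cite{ccmwz} fitted a contact interaction to the three $P_c$ states and obtained $\epsilon_b=28.5$, 42.9 and 21.6 MeV.
These values lie between our columns I and III. No flavor independent interaction of the form (2) confined within 1 fm can
reproduce them, whatever its shape. This is not a contradiction, since their momentum cutoff of 0.41 GeV corresponds to an
extended interaction. It shows that such predictions measure the range implied by the regulator.
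In the same way, the cutoff dependence found in \cite{baru} appears in (7) as the factor $1/R^2$. The new point is that a larger
cutoff, in the sense of a shorter range, can only strengthen the inequality.

Violations of flavor independence can be included. If $U_b\le U_c+\delta$, every lower bound on $\epsilon_b$ is reduced by
$\delta$. If instead $V_b=\eta V_c$ with $0.4<\eta\le1$, then $H_b/\eta$ has the form (2) with reduced mass $\eta\mu_b$ and
thresholds $\Delta_b/\eta\le\Delta_c$, and Theorem 1 applies to it. An interaction weaker by 20\% in the beauty sector
still gives $\epsilon_b\ge20$ MeV for the partner of $P_c(4312)$ in case I.
Mass shifts caused by the decay channels may depend on the flavor. They have to be counted in $\delta$, and we do not estimate them.

It has been argued that $P_c(4312)$ is a virtual state rather than a bound state \cite{jpac}. A bound beauty partner follows even then.
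Take one $S$-wave channel with $V=0$ for $r>R$. Let the regular charm solution at the energy $-\epsilon_c=-\gamma^2/2\mu_c$
grow as $e^{\gamma r}$ outside $R$, so that $q_c^{\rm in}[u]=\gamma u(R)^2$. As a trial function for beauty, keep $u$ inside and
continue it by $u(R)e^{-\kappa(r-R)}$, with $\epsilon=\kappa^2/2\mu_b$.
Inequality (9) remains valid for imaginary $k=iK$, with $\chi=\sinh Kr$ in (8). It gives
$$q\le\big[\lambda\gamma+\kappa-(\lambda-1)K\coth KR\big]\,u(R)^2 .$$
As $\kappa\to0$ we have $K\to\gamma/\sigma$, where $\sigma=\sqrt{1-1/\lambda}$. The bracket is then negative, and a beauty bound
state exists, whenever
$$\gamma R<\sigma\,{\rm artanh}\,\sigma\simeq0.806. \eqno(14)$$
For $R=1$ fm this covers virtual states up to 11 MeV below the threshold.

\section{Remarks on the Born--Oppenheimer potentials}

In the Born--Oppenheimer approach the static potentials are flavor independent by construction. They are repulsive at short
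distances, cross below the baryon--meson threshold, and approach it at large distances \cite{bmv,abb}. Existing predictions
for the beauty states \cite{bmv} use a parametrization of their shape. For one $S$-wave channel, the qualitative form just described
and a bound on the depth are enough to bound the mass from below.

\medskip
\noindent{\bf Theorem 2.} {\it Let $V(r)\ge-V_0$ be flavor independent and piecewise continuous, at most of order $1/r$ at the origin,
and vanishing at infinity. Suppose that $V\ge0$ for $r<r_0$ and $V\le0$ for $r>r_0$, for some $r_0\ge0$, and that $V$ binds the
charm system. Write the ground state binding energies as $\epsilon_Q=V_0\cos^2\theta_Q$ with $\pi/2<\theta_Q<\pi$. Then
$$\frac{\theta_b}{\sin\theta_b}\le\sqrt\lambda\;\frac{\theta_c}{\sin\theta_c}, \eqno(15)$$
with equality for a square well of depth $V_0$.}

\medskip
\noindent{\bf Proof.} A square well of depth $V_0$ and radius $\rho$ has its ground state at
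$\theta/\sin\theta=\rho\sqrt{2\mu V_0}$, with inner momentum $\theta/\rho$. This gives the case of equality.
Note that $\theta/\sin\theta$ and $\cos^2\theta$ both increase on $(\pi/2,\pi)$.

Suppose that (15) fails. Choose $\rho$ so that the square well has the beauty binding energy $\epsilon_b$.
The same well then binds charm with an angle $\theta'$ satisfying $\theta_c<\theta'<\theta_b$, that is, with an energy
$\epsilon'>\epsilon_c$. Put $K_b=\theta_b/\rho$ and $K_c=\theta'/\rho<K_b$.

Let $u>0$ be the beauty ground state in the potential $V$, and put $z=u'/u$ and $\kappa_b=\sqrt{2\mu_b\epsilon_b}$.
The function $(u'+\kappa_bu)e^{-\kappa_br}$ has the derivative $2\mu_bVue^{-\kappa_br}$. It is positive at the origin,
does not decrease up to $r_0$, and then does not increase, tending to zero. Hence
$z\ge-\kappa_b=K_b\cot K_b\rho$ everywhere. We can therefore define $s(r)\in(0,\rho]$ and $\zeta(r)$ by
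$$z=K_b\cot K_bs,\qquad \zeta=K_c\cot K_cs .$$
The Riccati equation for $z$ is $z'+z^2+K_b^2=2\mu_b(V+V_0)$. Since $z'=-(K_b^2+z^2)s'$ and $\zeta'=-(K_c^2+\zeta^2)s'$, it implies
$$\zeta'+\zeta^2+K_c^2=2\mu_b(V+V_0)\,g,\qquad g=\frac{K_c^2+\zeta^2}{K_b^2+z^2}. \eqno(16)$$
As a function of $s$, the factor $g$ obeys $d\ln g/ds=2(z-\zeta)<0$, because $x\cot x$ decreases on $(0,\pi)$.
At $s=\rho$ it equals $2\mu_cV_0/2\mu_bV_0=1/\lambda$. Hence $g\ge1/\lambda$.

Using $V+V_0\ge0$, we find that the positive function $\phi=\exp\int\zeta\,dr$ satisfies
$$\phi''/\phi\ \ge\ 2\mu_c(V+V_0)-K_c^2=2\mu_c(V+\epsilon').$$
Near the origin $\zeta-z\to0$, so $\phi$ vanishes linearly there. At infinity $z\to-\kappa_b$, so
$\zeta\to-\sqrt{2\mu_c\epsilon'}$ and $\phi$ decays exponentially. Thus $\phi$ is an admissible trial function with
$\langle\phi|H_c+\epsilon'|\phi\rangle\le0$. This gives $\epsilon_c\ge\epsilon'$, a contradiction. $\square$

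\medskip
The last column of the table uses $V_0=200$ MeV, an illustrative value close to the $\Sigma_b-\Lambda_b$ splitting.
Together with case II it gives, for the partner of $P_c(4312)$ in one channel,
$$11012\ {\rm MeV}\le M(P_b)\le11071\ {\rm MeV}. \eqno(17)$$
For $V_0=100$ MeV the lower end rises to 11046 MeV. Each end is optimal under the assumptions of its own theorem.
Neither the range nor the depth can be dispensed with. Square wells with a fixed $\epsilon_c$ give $\epsilon_b\to\epsilon_c$
as they become wide and shallow, and $\epsilon_b\to\infty$ as they become narrow and deep.

With coupled channels, the usual concavity argument \cite{bm} gives a weaker lower bound on the mass. The kinetic, centrifugal and
threshold terms in (2) are each at most $10/3$ times larger for charm than for beauty. If $V\ge-V_0$, it follows that
$H_c\le\frac{10}3H_b+\frac73V_0$, and for the ground states
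$$\epsilon_b\le0.3\,\epsilon_c+0.7\,V_0. \eqno(18)$$
For $V_0=200$ MeV this gives $M(P_b)\ge10950$ MeV. The estimate (1), applied to $P_c(4312)$, gives 10675 MeV, or
$\epsilon_b\simeq418$ MeV. If $P_c(4312)$ is the baryon--meson ground state, this value requires an interaction at least 0.59 GeV deep.

Alasiri, Braaten and Bruschini \cite{abb} assign $J^P=5/2^-$ to $P_c(4457)$. The only $S$-wave channel is then
$\Sigma_c^*\bar D^*$, whose threshold is 69.4 MeV higher, and the last row of the table applies.
In all three cases the beauty partner falls below the lowest threshold, $\Sigma_bB$. Restoring the dropped channels in $H_b$
can only lower the ground state energy. This assignment therefore implies a $5/2^-$ state below 11075 MeV that cannot decay
into any $\Sigma_b^{(*)}B^{(*)}$ pair.

\section{Conclusions and prospects}

For a flavor independent baryon--meson interaction, the mass of a hidden charm pentaquark and a bound on the long distance
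attraction give an optimal upper bound on the mass of its hidden beauty partner. No model of the short distance dynamics is needed.
For $P_c(4312)$ at its central mass, the guaranteed binding energy is 16--30 MeV in the cases considered, compared with
9--13 MeV from the earlier potential independent inequalities. In one channel, a bound on the depth gives an optimal lower bound on the mass.

The limitations are the neglect of the decay channels and of the $1/m_Q$ corrections to the interaction, apart from the
allowance made in section 3. The range, tail and depth are inputs. They could be fixed by a lattice calculation of the static
pentaquark energies, and Theorem 1 needs these energies only at large separations, where a one-sided bound is sufficient.
Conversely, a measured $P_b$ mass would give a minimal range through (6) and a minimal depth through (15) or (18).
The results suggest a search in the $\Upsilon p$ spectrum between about 10.95 and 11.13 GeV.

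\end{document}
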